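\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bp}{\mathbf{p}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\St}{St}

\begin{document}
\title[Deformations of singularity models]{Deformations of singularity models for $\mathbb{Z}/2$-harmonic spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

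\begin{abstract}
A homogeneous $\mathbb{Z}/2$-harmonic spinor on $\RR^3$ branches along finitely many rays, and one would like to know whether these rays can be moved other than by a rotation. Haydys, He and Salm proved that they cannot for a nondegenerate 1-form whose eigenspace has the least possible dimension. This paper treats all spinors and drops both hypotheses. It proves that the models with $N$ rays form an analytic set of dimension at most $N$, which is half the dimension of the configuration space, and that every spinor model with four rays is rigid. For 1-forms without opposite rays, the bound improves to $3N/4$. Rigidity for $N\geq 6$ is not settled.
\end{abstract}
\maketitle

\section{Introduction and Main theorems}
Let $N\geq 2$ be even, and let
\begin{align*}
\mathcal{C}_N=\{\bp=(p_1,\dots,p_N)\in (S^2)^N\ |\ p_i\neq p_j\mbox{ for }i\neq j\}.
\end{align*}
For $\bp\in\mathcal{C}_N$, write $\cI_{\bp}$ for the flat Euclidean line bundle on $S^2-\bp$ with monodromy $-1$ around each $p_i$. We also use this symbol for its pull-back to the complement of the rays $\RR_{\geq0}\,p_i$ in $\RR^3$. A \emph{model} of degree $\mu>0$ is a non-zero harmonic spinor on this complement, with coefficients in $\cI_{\bp}$, which is homogeneous of degree $\mu$ and has square integrable derivative on $S^2$. The models, together with $0$, form a vector space $\cE(\bp,\mu)$. Our object of study is
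\begin{align*}
\fM_N=\{(\bp,\mu)\in\mathcal{C}_N\times(0,\infty)\ |\ \cE(\bp,\mu)\neq 0\}.
\end{align*}

Taubes \cite{T} obtained homogeneous solutions as the rescaling limits of $\mathbb{Z}/2$-harmonic spinors and 1-forms at their zeros. Taubes and Wu \cite{TW1,TW2} constructed examples with more than two rays. When the branching set of a spinor on a 3-manifold is smooth and the spinor is nondegenerate, its deformations are well understood, see \cite{HPW} and the references there. When the branching set is a graph, as in \cite{HMT}, there is a model at each vertex, and the first thing to know is whether this model has moduli. The group $SO(3)$ acts on $\fM_N$. We call a point of $\fM_N$ \emph{rigid} if its orbit is open in $\fM_N$. The rigidity problem asks whether all points are rigid.\\

The published results concern 1-forms. These come from \emph{critical eigensections}, that is, sections $f$ of $\cI_{\bp}$ with $-\Delta f=\lambda f$ which vanish to order at least $\frac32$ at every $p_i$. If $\lambda=\sigma(\sigma+1)$, then $d(r^{\sigma}f)$ is a model of degree $\sigma-1$. Chen and He \cite{CH} proved that the tetrahedral eigensections of Taubes and Wu are rigid. Haydys, He and Salm \cite{HHS} proved that a critical eigensection is rigid if it vanishes to order exactly $\frac32$ at every $p_i$ and its eigenspace has dimension $4$, the least possible value. Their proof shows that a certain section is transverse to zero, and it needs both conditions. The results below need neither.

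\begin{theorem}\label{thm:dim}
$\fM_N$ is a closed real analytic subset of $\mathcal{C}_N\times(0,\infty)$. The degree $\mu$ is locally constant on it, and
\begin{align*}
\dim\fM_N\leq N=\tfrac12\dim\mathcal{C}_N.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:four}
Every point of $\fM_4$ is rigid. In other words, $\fM_4/SO(3)$ is discrete.
\end{theorem}

The proof of Theorem \ref{thm:four} also applies to families with any number of rays, as long as at most five of them are nondegenerate and no two of these are opposite. It gives in addition an explicit criterion for six nondegenerate rays. See Proposition \ref{pro:five} and Remark \ref{rem:six}.\\

The second part of the paper is about 1-forms. Let $\fN_N$ be the set of pairs $(\bp,\lambda)$ which carry a non-zero critical eigensection and satisfy $p_i\neq-p_j$ for all $i,j$.

\begin{theorem}\label{thm:forms}
$\fN_N$ is a real analytic set of dimension at most $3N/4$. In particular, $\fN_6/SO(3)$ has dimension at most one.
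\end{theorem}

\begin{remark}
These theorems fall short of a full solution of the rigidity problem. For $N\geq6$ they bound the number of moduli but do not show that it is zero. The bound of Theorem \ref{thm:dim} is attained for $N=2$ by a straight line. The bound of Theorem \ref{thm:forms} is attained for $N=4$ by the tetrahedral examples.
\end{remark}

The method is as follows. The derivative of a family of models is a solution with poles along the rays, and the residues of these poles record the velocities of the rays. Integration by parts shows that the residues of all $L^2$ solutions form an isotropic subspace. For a smooth branching curve in a 3-manifold, the corresponding Lagrangian property is due to Takahashi \cite[Proposition 3.2]{Tak}. In our setting the pairing takes values in the quaternions, and it imposes three quadratic equations on the velocities. The remaining work is algebra on a conic. The use of rotational derivatives in Green's formula goes back to \cite{TW2} and \cite{CH}.

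\section{Preliminary: Linearization of $\fM_N$}
\subsection{Notations and local expansions}
Identify $\RR^3$ with the imaginary quaternions, with basis $e_1,e_2,e_3$, and take $\HH$ as the space of spinors. The Dirac operator is $D=\sum e_a\partial_a$. Let $L_a$ be the derivative along $e_a\times x$, and put $\bL=\sum e_aL_a$. Then $xD=\bL-r\partial_r$. So the restriction to $S^2$ identifies $\cE(\bp,\mu)$ with
\begin{align*}
\{\psi\in L^2_1(S^2-\bp;\HH\otimes\cI_{\bp})\ |\ \bL\psi=\mu\psi\}.
\end{align*}
Here $L^2_k$ is the closure of the smooth compactly supported sections in the norm with $k$ derivatives. The monodromy gives a Hardy inequality at each $p_i$. Hence $L^2_1$ contains every section of finite energy, and it embeds compactly in $L^2$.

The operator $\bL$ is formally symmetric and satisfies
\begin{align}\label{eq:square}
\bL^2+\bL=-\Delta.
\end{align}
It commutes with the action $\psi(x)\mapsto g\,\psi(g^{-1}xg)$ of the unit quaternions.\\

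For each $i$, choose a unit vector $t_i\perp p_i$. Identify $\RR+\RR p_i\subset\HH$ with $\CC$ by sending $p_i$ to $\sqrt{-1}$. Every tangent vector of $S^2$ at $p_i$ is of the form $t_iz$ with $z\in\CC$, and we use $z$ as a geodesic normal coordinate. Note that $\bar zt_i=t_iz$. In this coordinate,
\begin{align}\label{eq:symbol}
\bL=2p_it_i\,\partial_{\bar z}+O(|z|)\nabla .
\end{align}
A tangent vector of $\mathcal{C}_N$ will be written as $v=(v_1,\dots,v_N)\in\CC^N$, meaning that $p_i$ has velocity $t_iv_i$.

\begin{pro}\label{pro:exp}\ \\
$\mbox{a).}$ Let $u$ be a non-zero $L^2$ section of $\cI_{\bp}$ with $-\Delta u=\lambda u$ on $S^2-\bp$. Near each $p_i$ there are an integer $k\geq-1$ and $b\in\CC-\{0\}$ such that
\begin{align*}
u=\re\big(b\,z^{k+\frac12}\big)+O(|z|^{k+\frac32}).
\end{align*}
$\mbox{b).}$ Let $\phi$ be a non-zero $L^2$ spinor with $\bL\phi=\mu\phi$ on $S^2-\bp$. Near each $p_i$ there are an integer $k\geq-1$ and $q\in\HH-\{0\}$ such that
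\begin{align*}
\phi=z^{k+\frac12}q+O(|z|^{k+\frac32}).
\end{align*}
$\mbox{c).}$ Both expansions can be differentiated. For a fixed eigenvalue, the local solutions with $k\geq k_0$ form a closed subspace of $L^2$ of a small disc around $p_i$.
\end{pro}

We call $k$ the \emph{order} at $p_i$. A solution lies in $L^2_1$ exactly when all its orders are at least $0$. It lies in $L^2_2$ exactly when they are all at least $1$. Expansions of this kind appear in \cite{TW2}. For completeness, a proof is given in the appendix.

\begin{definition}
For $(\bp,\mu)\in\fM_N$, let $k_i\geq0$ be the least order at $p_i$ of an element of $\cE(\bp,\mu)$. The $i$-th ray is \emph{nondegenerate} if $k_i=0$. Let $I$ be the set of indices of the nondegenerate rays, and let $\nu=|I|$.
\end{definition}

A real vector space is not a finite union of proper subspaces. We can therefore choose $\psi\in\cE(\bp,\mu)$ which has order $k_i$ at every $p_i$:
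\begin{align}\label{eq:psi}
\psi=z^{k_i+\frac12}q_i+O(|z|^{k_i+\frac32}),\qquad q_i\neq0 .
\end{align}
From now on $\psi$ denotes such a model.

\subsection{Linearization of $\fM_N$}
Fix $\bp$. Choose cut-off functions $\chi_i$ with disjoint supports, each equal to $1$ near $p_i$. For small vectors $a_i\perp p_i$, define
\begin{align*}
g_a=\exp\Big(\tfrac12\sum\chi_ia_i\Big),\qquad
\Phi_a(x)=g_a(x)\,x\,g_a(x)^{-1},\qquad
U_a\phi=g_a^{-1}\,(\phi\circ\Phi_a).
\end{align*}
Then $\Phi_a$ is a diffeomorphism of $S^2$ which is a rotation near each $p_i$, and $a\mapsto\Phi_a(\bp)$ is an analytic chart of $\mathcal{C}_N$. The operators $\bL_a=U_a\bL U_a^{-1}$ act on sections of the fixed bundle $\HH\otimes\cI_{\bp}$, and they agree with $\bL$ near each $p_i$. They form an analytic family of bounded maps $L^2_1\rightarrow L^2$.

\begin{pro}\label{pro:analytic}
For each $j$, the set of $(\bp,\mu)$ with $\dim\cE(\bp,\mu)\geq j$ is closed and analytic. Let $\cS\subset\fM_N$ be a connected analytic submanifold on which $\dim\cE$ is constant. Then the spaces $U_a\cE$ form, locally, an analytic vector bundle over $\cS$, and $\mu$ is constant on $\cS$.
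\end{pro}

\begin{proof}
By \eqref{eq:square}, $\|\nabla\phi\|^2=\|\bL\phi\|^2+\langle\bL\phi,\phi\rangle$ for $\phi\in L^2_1$. Thus $\bL-\mu$ has closed range and a finite dimensional kernel $\mathbb{K}$. Let $\mathbb{K}'$ be a closed complement of $\mathbb{K}$, and let $\pi$ be the orthogonal projection onto the range.

Write $A=\bL_a-\mu'$ for $(a,\mu')$ near $(0,\mu)$. The map $\pi A|_{\mathbb{K}'}$ is invertible onto that range. Define
\begin{align*}
G=1-(\pi A|_{\mathbb{K}'})^{-1}\pi A:\mathbb{K}\rightarrow L^2_1,\qquad M=AG .
\end{align*}
Then $\ker A=G(\ker M^*M)$, and $M^*M$ is a finite matrix which depends analytically on $(a,\mu')$. This proves everything except the constancy of $\mu$.

Let $(v,\dot\mu)$ be tangent to $\cS$. Along a curve $(a(s),\mu(s))$ with this velocity, extend $\psi$ to a smooth family $\tilde\psi_s\in\ker(\bL_{a(s)}-\mu(s))$. The derivative of $U_{a(s)}$ at $s=0$ is the first order operator
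\begin{align*}
B=V\cdot\nabla-\tfrac12\sum\chi_i\dot a_i,\qquad V=\sum\chi_i\,\dot a_i\times x .
\end{align*}
The derivative of $\bL_{a(s)}$ is $[B,\bL]$. Hence
\begin{align}\label{eq:jacobi}
\phi:=\partial_s\tilde\psi_s|_{s=0}-B\psi\in L^2\quad\mbox{satisfies}\quad(\bL-\mu)\phi=\dot\mu\,\psi\ \mbox{ on }S^2-\bp .
\end{align}
Since $\psi$ is an $L^2_1$-limit of compactly supported sections, we may integrate by parts against it. This gives $\dot\mu\|\psi\|^2=\langle\phi,(\bL-\mu)\psi\rangle=0$.
\end{proof}

A connected analytic submanifold $\cS\subset\fM_N$ will be called a \emph{regular family} if $\dim\cE$ and all the $k_i$ are constant on it. An $SO(3)$-orbit is an example.

The function $\dim\cE$ is upper semicontinuous. Where it is constant, the $k_i$ are upper semicontinuous too, by Proposition \ref{pro:analytic} and Proposition \ref{pro:exp} c). So every analytic submanifold of $\fM_N$ has a non-empty open subset which is a regular family. It is therefore enough to bound the dimensions of regular families.

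\begin{definition}\label{def:T}
Let $\cT\subset\CC^N$ be the real vector space of those $v$ for which there is an $L^2$ solution of $\bL\phi=\mu\phi$ on $S^2-\bp$ with
\begin{align}\label{eq:residue}
\phi=-(k_i+\tfrac12)\,v_i\,z^{k_i-\frac12}q_i+O(|z|^{k_i+\frac12})\quad\mbox{near each }p_i .
\end{align}
\end{definition}

\begin{pro}\label{pro:T}\ \\
$\mbox{a).}$ $\cT$ contains the tangent space of every regular family through $(\bp,\mu)$. In particular, it contains the velocities of rotations.\\
$\mbox{b).}$ The projection $\cT\rightarrow\CC^{I}$ is injective.
\end{pro}

\begin{proof}
For a), take $\phi$ from \eqref{eq:jacobi}, where now $\dot\mu=0$. Near $p_i$, every $\tilde\psi_s$ solves the same equation and has order at least $k_i$. By Proposition \ref{pro:exp} c), the same holds for $\partial_s\tilde\psi_s$. Since $V(p_i)=t_iv_i$, differentiating \eqref{eq:psi} gives \eqref{eq:residue}.

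For b), suppose that $v_i=0$ for all $i\in I$. Then $\phi$ has no term of order $-1$, so $\phi\in\cE(\bp,\mu)$. If some $v_j$ were non-zero, $\phi$ would have order $k_j-1$ at $p_j$. This contradicts the definition of $k_j$.
\end{proof}

The shape \eqref{eq:residue} of the linearized solution is the same as in \cite{Tak}, \cite{D} and \cite{HHS}. Part b) is what allows us to dispense with nondegeneracy.

\section{Proof of Theorems \ref{thm:dim} and \ref{thm:four}}
\subsection{Integration by parts}
For an $L^2$ solution of $\bL\phi=\mu\phi$, let $r_i\in\HH$ be the coefficient in $\phi=z^{-\frac12}r_i+O(|z|^{\frac12})$ near $p_i$.

\begin{pro}\label{pro:green}
Any two $L^2$ solutions $\phi,\phi'$ satisfy $\sum_i\bar r_i\,p_it_i\,r_i'=0$ in $\HH$.
\end{pro}

\begin{proof}
Because $\mu$ is real,
\begin{align*}
0=\bar\phi\,\bL\phi'-\overline{\bL\phi}\,\phi'=\sum_aL_a(\bar\phi\,e_a\phi').
\end{align*}
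Integrate this over the complement of the discs $|z|<\rho$. The vector fields $e_a\times x$ are divergence free, so the result is the boundary integral of $\bar\phi\,(x\times n)\,\phi'$, with $n$ the outward conormal. On the circle around $p_i$ we have $x\times n=-p_it_i\,z/|z|+O(\rho)$. Moreover $\bar z^{-\frac12}p_it_i=p_it_i\,z^{-\frac12}$. The integrand on this circle is therefore $-\rho^{-1}\bar r_i\,p_it_i\,r_i'+O(1)$. Now let $\rho\rightarrow0$.
\end{proof}

For the solutions in \eqref{eq:residue}, we have $r_i=-\frac12v_iq_i$ when $i\in I$, and $r_i=0$ otherwise. Hence
\begin{align*}
\sum_{i\in I}\bar q_i\,p_it_i\,v_iv_i'\,q_i=0\qquad\mbox{for all }v,v'\in\cT .
\end{align*}
The map $w\mapsto\bar q_i\,p_it_i\,w\,q_i$ is a conformal real linear injection of $\CC$ into $\RR^3$. So it has the form $w\mapsto\re(c_iw)$, where $c_i\in\CC^3$ is non-zero and $c_i\cdot c_i=0$. Here and below, the dot is the complex bilinear product. We have arrived at
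\begin{align}\label{eq:quadratic}
\sum_{i\in I}\re(c_i\,v_iv_i')=0\in\RR^3\qquad\mbox{for all }v,v'\in\cT .
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Analyticity is part of Proposition \ref{pro:analytic}. The set $\fM_N$ has a locally finite stratification by connected analytic submanifolds on which $\dim\cE$ is constant \cite{BM}. The function $\mu$ is continuous and is constant on each stratum, so it is locally constant.

Choose $b\in\RR^3$ with $b\cdot c_i\neq0$ for all $i\in I$. The real bilinear form $\sum\re((b\cdot c_i)v_iv_i')$ on $\CC^I\cong\RR^{2\nu}$ is nondegenerate. By Proposition \ref{pro:T} b) and \eqref{eq:quadratic}, $\cT$ embeds as an isotropic subspace. Thus $\dim\cT\leq\nu\leq N$, and Proposition \ref{pro:T} a) finishes the proof.
\end{proof}

\subsection{Points on a conic}\label{sec:conic}
Let $Q=\{[n]\in\mathbb{CP}^2\ |\ n\cdot n=0\}\cong\mathbb{CP}^1$. Complex conjugation, denoted by $*$, acts on $Q$ as the antipodal map. Put $\cP_j=H^0(Q;\mathcal{O}(j))$. The linear forms $n\mapsto a\cdot n$ with $a\in\CC^3$ make up $\cP_2$.

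The rotation generated by $a\in\RR^3$ has velocity $v_i=a\cdot n_i$, where $n_i\in\CC^3$ is a non-zero null vector orthogonal to $p_i$. Replacing $p_i$ by $-p_i$ replaces $[n_i]$ by $[\bar n_i]$. So the $2\nu$ points
\begin{align*}
[n_i],\ [\bar n_i],\qquad i\in I,
\end{align*}
are distinct if and only if no two nondegenerate rays are opposite. Let $\Sigma\subset Q$ be the set of these points.

We regard $v_i$ as the element of the fiber of $\mathcal{O}(2)$ at $[n_i]$ which takes the value $v_i$ on $n_i$. Likewise, we regard $\bar v_i$ as an element of the fiber at $[\bar n_i]$. Rotations then correspond to the restrictions of the real elements of $\cP_2$. Equation \eqref{eq:quadratic} says that the products $vv'$ are annihilated by a functional with weight $c_i$ at $[n_i]$ and weight $\bar c_i$ at $[\bar n_i]$.\\

Let $P\in\cP_{|\Sigma|}$ be an equation for $\Sigma$, and identify $\mathcal{O}(-2)$ with the canonical bundle. We use the following form of Lagrange interpolation, which follows from the residue theorem and a dimension count.
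\begin{itemize}
\item[(L)] The functionals on $\mathcal{O}(j)|_{\Sigma}$ which vanish on $\cP_j$ are exactly the maps $h\mapsto\sum_{\Sigma}\Res(Zh/P)$ with $Z\in\cP_{|\Sigma|-j-2}$.
\end{itemize}
Products of two rotations span $\cP_4$. So, if we add the weights at points that coincide, the functional in \eqref{eq:quadratic} is given by a vector of polynomials
\begin{align}\label{eq:Z}
Z\in(\cP_{|\Sigma|-6})^3 .
\end{align}
If $i\in I$ and $-p_i$ is not a nondegenerate ray, then $Z$ is a non-zero multiple of $c_i$ at $[n_i]$ and of $\bar c_i$ at $[\bar n_i]$.

\begin{pro}\label{pro:five}
Suppose that $\nu\leq5$ and that no two nondegenerate rays are opposite. Then $\nu\geq4$, and $\cT$ consists of the velocities of rotations. Consequently, a regular family all of whose points satisfy these assumptions lies in a single orbit.
\end{pro}

\begin{proof}
The set $I$ is not empty, because rotations inject into $\CC^I$. So $Z\neq0$ and $\nu\geq3$. The polynomial $Z\cdot Z$ has degree $4\nu-12<2\nu$ and vanishes on $\Sigma$. Hence it is zero, and $[Z]$ is a holomorphic map $Q\rightarrow Q$. If $d$ is its degree, we can write
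\begin{align*}
Z=fZ_0,\qquad f\in\cP_{2\nu-6-2d},\qquad Z_0\in(\cP_{2d})^3,
\end{align*}
where $Z_0$ has no zeros and $f$ has no zeros on $\Sigma$. In particular, $d\leq2$.

The maps $[Z]$ and $*\circ[Z]\circ*$ both have degree $d$, and they agree at $2\nu>2d$ points. So they are equal, which means that $[Z]$ commutes with the antipodal map. Such a map has odd degree. Therefore $d=1$ and $\nu\geq4$, and the components of $Z_0$ form a basis of $\cP_2$.

Let $v\in\cT$. Taking $v'$ to be a rotation in \eqref{eq:quadratic}, we find that $\sum_{\Sigma}\Res(fvh/P)=0$ for all $h\in\cP_4$. By (L), there is $g\in\cP_{2\nu-6}$ with $v=g/f$ on $\Sigma$. If $\nu=4$, then $f$ is constant and $g/f\in\cP_2$.

Suppose that $\nu=5$, so that $f\in\cP_2$ and $g\in\cP_4$. Taking $v'=v$ gives
\begin{align}\label{eq:five}
\sum_{\Sigma}\Res\frac{Xg^2}{fP}=0\qquad\mbox{for all }X\in\cP_2 .
\end{align}
Let $f^*$ and $g^*$ be the conjugates of $f$ and $g$ under $*$. Since $v$ is real, $gf^*-g^*f\in\cP_6$ vanishes at the ten points of $\Sigma$, so it is zero. Thus the poles of $g/f$ come in antipodal pairs.

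If $g/f$ had a pole, $f$ would have two distinct zeros and $g$ would vanish at neither. Choose $X$ which vanishes at exactly one of them. Then $Xg^2/(fP)$ has exactly one pole outside $\Sigma$, and this pole is simple. This contradicts \eqref{eq:five} and the residue theorem. So again $g/f\in\cP_2$.

In both cases $v$ agrees with a rotation on $I$. By Proposition \ref{pro:T} b), it is that rotation.
\end{proof}

\begin{remark}\label{rem:six}
Suppose that $\nu=6$ and that no two nondegenerate rays are opposite. Then $Z\in(\cP_6)^3$, and multiplication by $Z$ is a map $(\cP_2)^3\rightarrow\cP_8$ between spaces of dimension nine. Its determinant depends only on the rays and the coefficients $q_i$. If it is non-zero, then $\sum_{\Sigma}\Res(vh/P)=0$ for all $v\in\cT$ and $h\in\cP_8$. By (L), $\cT$ again consists of rotations.
\end{remark}

\subsection{Opposite rays}
To finish the case $N=4$, we must consider configurations made of two lines. These are determined up to rotation by an angle $\gamma\in(0,\pi)$.

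\begin{pro}\label{pro:lines}
Fix $\lambda$. There are only countably many $\gamma$ for which $\lambda$ is an eigenvalue of $-\Delta$ on $L^2_1(\cI_{\bp})$, where $\bp$ consists of two lines at angle $\gamma$.
\end{pro}

\begin{proof}
Place the four points on the equator, at longitudes $0,\gamma,\pi,\pi+\gamma$. Reflection in the equator lifts to an involution of $\cI_{\bp}$. Because of the monodromy, this involution acts over the four arcs of the equator by alternating signs. An eigensection which is even or odd under it therefore solves a mixed problem on the upper hemisphere. The boundary condition is Dirichlet on two opposite arcs, of length $\gamma$ or $\pi-\gamma$, and Neumann on the other two.

Let $\lambda_k(\gamma)$ be the $k$-th eigenvalue with the Dirichlet condition on $[0,\gamma]\cup[\pi,\pi+\gamma]$. It is enough to show that $\lambda_k$ is strictly increasing. The form domains are nested, so it is non-decreasing.

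Suppose that $\lambda_k(\gamma)=\lambda_k(\gamma')$ with $\gamma<\gamma'$. In the span of the first $k$ eigenfunctions for $\gamma'$, choose $u\neq0$ orthogonal to the first $k-1$ eigenfunctions for $\gamma$. Its Rayleigh quotient equals $\lambda_k(\gamma)$, so $u$ is an eigenfunction for $\gamma$. Then $u$ and its normal derivative both vanish on the arc $(\gamma,\gamma')$. By unique continuation $u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
We first show that at every point of $\fM_4$, either $\dim\cT=3$ or $\bp$ consists of two lines. If no two nondegenerate rays are opposite, this is Proposition \ref{pro:five}. Otherwise $|\Sigma|\leq6$, and there are three cases.

Firstly, suppose that some nondegenerate ray $p_i$ has no nondegenerate opposite. Then $Z\neq0$, so $|\Sigma|=6$, and $Z$ is a constant vector by \eqref{eq:Z}. It is proportional to both $c_i$ and $\bar c_i$. This is impossible for a non-zero null vector $c_i$.

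Secondly, suppose that the nondegenerate rays form a single line. The rotation about this line has zero velocity on $I$ but moves the other two rays. This contradicts Proposition \ref{pro:T} b).

In the remaining case, $\bp$ consists of two lines.

Now let $\cS$ be a regular family of dimension greater than $3$. By Proposition \ref{pro:T} a), all its points consist of two lines. Hence $\gamma$ takes an interval of values on $\cS$, while $\mu$ is constant. By \eqref{eq:square}, the real components of a model are $L^2_1$ eigensections with eigenvalue $\mu(\mu+1)$. This contradicts Proposition \ref{pro:lines}.

So $\dim\fM_4\leq3$. The action of $SO(3)$ on $\mathcal{C}_4$ is free, and therefore $\fM_4/SO(3)$ is an analytic set of dimension zero. Such a set is discrete.
\end{proof}

\section{The case of 1-forms}
\subsection{Linearization of $\fN_N$}
By Proposition \ref{pro:exp}, the critical eigensections form the kernel of
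\begin{align*}
\Delta+\lambda:L^2_2(\cI_{\bp})\rightarrow L^2(\cI_{\bp}).
\end{align*}
The Bochner formula gives $\|\nabla^2f\|\leq\|\Delta f\|$ on $L^2_2$, so this operator has closed range and finite dimensional kernel. The arguments of Section 2.2 therefore apply to it, with $U_af=f\circ\Phi_a$. We record what they give.

The set $\fN_N$ is analytic. Let $k_i\geq1$ be the least order at $p_i$ of a critical eigensection, and let $I=\{i\ |\ k_i=1\}$ and $\nu=|I|$. It is enough to bound the dimension of a connected analytic submanifold $\cS\subset\fN_N$ on which the $k_i$ and the dimension of the kernel are constant. The eigenvalue $\lambda$ is constant on such an $\cS$.

At a point of $\cS$, fix a critical eigensection with
\begin{align*}
f=\re\big(b_iz^{k_i+\frac12}\big)+O(|z|^{k_i+\frac32}),\qquad b_i\neq0,
\end{align*}
and let $T\subset\CC^N$ be spanned by the tangent space of $\cS$ and the rotations. For $v\in T$, the analogue of \eqref{eq:jacobi} is an $L^2_1$ eigensection $u_v$ with eigenvalue $\lambda$ and
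\begin{align}\label{eq:uv}
u_v=-(k_i+\tfrac12)\re\big(v_ib_iz^{k_i-\frac12}\big)+O(|z|^{k_i+\frac12}).
\end{align}
If $v$ vanishes on $I$, then $u_v$ is critical, and the minimality of the $k_i$ forces $v=0$. So $T\rightarrow\CC^I$ is injective.

\subsection{A cubic identity}
Let $\mathcal{V}$ be the whole $\lambda$-eigenspace in $L^2_1(\cI_{\bp})$. It is the kernel of an analytic family of Fredholm operators $L^2_1\rightarrow(L^2_1)^*$. After replacing $\cS$ by an open subset, we may assume that $\dim\mathcal{V}$ is constant. Then these spaces form a vector bundle over $\cS$.

\begin{pro}\label{pro:cubic}
For all $v,v',v''\in T$,
\begin{align}\label{eq:cubic}
\sum_{i\in I}\re(b_i^2\,v_iv_i'v_i'')=0 .
\end{align}
\end{pro}

\begin{proof}
For $u\in\mathcal{V}$, write $u=\re(\alpha_iz^{\frac12})+O(|z|^{\frac32})$ near $p_i$. Extend $u$ to a section of $\mathcal{V}$ along a curve in $\cS$, or along an orbit, with velocity $v$. Differentiating as in \eqref{eq:jacobi}, we obtain an $L^2$ solution of $-\Delta\dot u=\lambda\dot u$ on $S^2-\bp$ with
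\begin{align*}
\dot u=-\tfrac12\re\big(v_i\alpha_iz^{-\frac12}\big)+O(|z|^{\frac12}).
\end{align*}
Let $u'\in\mathcal{V}$ have coefficients $\alpha_i'$. Green's formula on the complement of the discs $|z|<\rho$ gives
\begin{align*}
0=\lim_{\rho\rightarrow0}\sum_i\int_{|z|=\rho}\big(\dot u\,\partial_{\rho}u'-u'\,\partial_{\rho}\dot u\big)=-\frac{\pi}{2}\sum_i\re(v_i\alpha_i\alpha_i').
\end{align*}
The last sum is, up to a constant, the first variation form of Taubes and Wu \cite{TW2}. By linearity it vanishes for every $v\in T$. Now take $u=u_{v'}$ and $u'=u_{v''}$, and use \eqref{eq:uv}.
\end{proof}

\subsection{Dimension of $\fN_N$}
For subspaces $A,B\subset\CC^M$, let $AB$ be the span of the coordinatewise products of their elements. Let $\St(A)=\{x\in\CC^M\ |\ xA\subset A\}$. We need the following analogue of Kneser's theorem, due to Mirandola and Z\'emor.

\begin{theorem}[\cite{MZ}]\label{thm:kneser}
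Suppose that each of $A$ and $B$ contains a vector with no zero coordinate. Then
\begin{align*}
\dim AB\geq\dim A+\dim B-\dim\St(AB).
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
There are no opposite rays, so the set $\Sigma$ of Section \ref{sec:conic} has $2\nu$ points. Let $W\subset\CC^{\Sigma}$ be the complex span of the vectors $(v_i,\bar v_i)_{i\in I}$ with $v\in T$. Then $\dim_{\CC}W=\dim_{\RR}T$. The space $W$ contains the restriction of $\cP_2$, and hence a vector with no zero coordinate. By \eqref{eq:cubic}, $W^3$ is annihilated by a functional whose weights $b_i^2,\bar b_i^2$ are all non-zero.

The unital subalgebra $\St(W^3)$ is spanned by the indicator functions of a partition $\Sigma=\bigsqcup\Sigma_j$. Let $W_j$ be the restriction of $W$ to $\Sigma_j$. Then $W^3=\bigoplus W_j^3$, and $\St(W_j^3)$ consists of the constants. The same is true of its subalgebra $\St(W_j^2)$.

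Our functional restricts to a non-zero functional on $\CC^{\Sigma_j}$ which annihilates $W_j^3$. Applying Theorem \ref{thm:kneser} twice, we get
\begin{align*}
3\dim W_j-2\leq\dim W_j^3\leq|\Sigma_j|-1 .
\end{align*}
On the other hand, $W_j^3$ contains the restriction of $\cP_6$, and $\cP_6$ takes arbitrary values at any seven points. So $|\Sigma_j|\geq8$. Therefore
\begin{align*}
\dim\cS\leq\dim W\leq\sum_j\frac{|\Sigma_j|+1}{3}\leq\frac38\sum_j|\Sigma_j|=\frac{3\nu}{4}\leq\frac{3N}{4}.
\end{align*}
For $N=6$ this gives $\dim\fN_6\leq4$, and the orbits have dimension three.
\end{proof}

\section{Appendix: Proof of Proposition \ref{pro:exp}}
Write $z=\rho e^{\sqrt{-1}\theta}$ and $\lambda=\sigma(\sigma+1)$. Near $p_i$, expand $u$ in the Fourier modes $e^{\sqrt{-1}m\theta}$ with $m\in\mathbb{Z}+\frac12$. The radial equation of the $m$-th mode has the two solutions
\begin{align*}
R_s(\rho)=\big(2\tan\tfrac{\rho}{2}\big)^{s}\,{}_2F_1\big(-\sigma,\sigma+1;1+s;\sin^2\tfrac{\rho}{2}\big),\qquad s=\pm|m| .
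\end{align*}
Each satisfies $R_s=\rho^s(1+O(\rho^2))$. Since $u\in L^2$, only the solutions with $s\geq-\frac12$ occur. Hence
\begin{align*}
u=\sum_{k\geq-1}R_{k+\frac12}(\rho)\,\re\big(\beta_k\,e^{\sqrt{-1}(k+\frac12)\theta}\big),\qquad\beta_k\in\CC .
\end{align*}

The hypergeometric factor is $1+O(\rho^2)$ uniformly in $s\geq-\frac12$. Fix a small radius $\rho_0$. The numbers $\beta_kR_{k+\frac12}(\rho_0)$ are bounded, because $u$ is smooth on the circle $\rho=\rho_0$. So for $\rho\leq\rho_0/2$, the series is dominated by a geometric series. If all $\beta_k$ vanished, $u$ would vanish near $p_i$, and hence everywhere by analyticity. The first non-zero term then gives a).

Interior estimates on discs of radius $\rho/2$, applied to $u$ minus its first term, show that the expansion can be differentiated. Each $\beta_k$ is determined by a Fourier coefficient of $u$ on two small circles, so it depends continuously on $u$ in the local $L^2$ norm. This proves c) for scalar sections.

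Finally, let $\bL\phi=\mu\phi$. By \eqref{eq:square}, the above applies to the four real components of $\phi$, with $\lambda=\mu(\mu+1)$. This proves c) for spinors. It also shows that the leading term of $\phi$ is $z^{k+\frac12}q+\bar z^{k+\frac12}q'$ for some $q,q'\in\HH$, not both zero. By \eqref{eq:symbol}, this term is annihilated by $\partial_{\bar z}$. Therefore $q'=0$, and b) follows.

\end{document}
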